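# Confined rational solutions of Volterra–Bogoyavlensky lattices and $A^{(1)}_{2k-2}$ invariant Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we classify the rational solutions $F_n=x+O(1/x)$ of the $k$-th Volterra–Bogoyavlensky lattice whose poles are simple and confined. No Painlevé or string equation is assumed. The solutions have polynomial tau functions and form affine spaces, of unbounded dimension, indexed by the affine Weyl group of type $A^{(1)}_{2k-2}$. Each space contains exactly one orbit of a fractional translation of the symmetric Painlevé equations. All solutions arise by quadratures from a Catalan number of seeds. For $k=2,3$ this determines all polynomial solutions of the bilinear recurrence. In particular, the generalized Okamoto polynomials are single members of multi-parameter families that solve the same recurrence.

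## 1. Introduction

The main result of this paper is a classification of the confined rational solutions of the Volterra–Bogoyavlensky lattice [5]

$$F_n'=F_n\sum_{i=1}^{k-1}(F_{n+i}-F_{n-i}),\qquad n\in\mathbb Z,\quad k\ge2 .\tag{1.1}$$

We call a solution **confined** if:

- **(a)** every $F_n$ is a rational function with only simple poles, and $F_n=x+O(1/x)$ at infinity;
- **(b)** for every $x_0\in\mathbb C$, every residue class modulo $k-1$ contains infinitely many positive $n$ for which $F_n$ is regular at $x_0$.

For the Volterra lattice, $k=2$, condition (b) says that no point is a pole of $F_n$ for all large $n$. Some such condition is needed, since arbitrary rational initial data produce a rational solution.

We prove that the confined solutions form a disjoint union

$$\bigsqcup_{\lambda\in W(A^{(1)}_{2k-2})}\mathbb C^{\ell(\lambda)},$$

with $\ell(\lambda)$ given by (5.2). Exactly one point of each piece comes from the symmetric Painlevé equations.

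Adans, Aratyn, Gomes and Lobo [1] identified a discrete family of solutions for $k=2$ with orbits of half-translations of Painlevé IV and expressed it in generalized Okamoto polynomials. For $k=3$ they computed the first terms of one solution, and they left the polynomial structure for $k>2$ open. Svinin [15] had shown that (1.1), supplemented by a string equation, is equivalent to the $A^{(1)}_{2k-2}$ Painlevé system. The rational solutions of that system were classified by Gómez-Ullate, Grandati and Milson [7]. These classification results reach only the one Painlevé point of each space $\mathbb C^{\ell(\lambda)}$.

The construction is organized by closed polygons with $2k-1$ vertices on the lattice. The affine Weyl group acts on the degrees of the tau functions at the vertices. Our reproductions, and the descent by a quadratic identity for the degrees, are adapted from Mukhin and Varchenko [11, 12]. Our two kinds of moves parallel the bosonic and fermionic reproductions of [9]. The main new steps are to show that confinement alone makes all reproductions possible, and to derive the quadratic identity from two conservation laws.

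Section 2 introduces the bilinear recurrence, polygons and reproductions. Section 3 places the Painlevé equations in this setting. Section 4 analyzes a confined pole, and Section 5 gives the classification (Theorem 1). Section 6 treats polynomial solutions for $k=2,3$ (Theorem 2), and Section 7 discusses the results. The appendix lists concrete polynomials.

## 2. Bilinear recurrence relations and polygons

Throughout,

$$p=k,\qquad q=k-1,\qquad N=p+q=2k-1 .$$

The degree of a rational function is its order of growth at infinity. It is monic if its leading coefficient there is $1$.

### 2.1 Tau sequences

A *tau sequence* is a sequence of monic rational functions satisfying

$$Z_nZ_{n+N}=Z_{n+q}Z_{n+p}'-Z_{n+q}'Z_{n+p}+xZ_{n+q}Z_{n+p},\qquad n\in\mathbb Z.\tag{2.1}$$

This is the recurrence of [1] for $\Omega_n=Z_ne^{nx^2/2}$. Any solution of (2.1) in nonzero rational functions becomes a tau sequence after division by leading coefficients, and we do this without comment.

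Put $\Lambda_n=\Omega_n'/\Omega_n$, $F_n=\Lambda_n-\Lambda_{n-1}$ and $\Phi_n=F_{n+p}$. Then (2.1) reads

$$\Phi_n=\Lambda_{n+p}-\Lambda_{n+q}=\frac{Z_nZ_{n+N}}{Z_{n+p}Z_{n+q}}.\tag{2.2}$$

Its logarithmic derivative is

$$\Phi_n'/\Phi_n=\Lambda_n+\Lambda_{n+N}-\Lambda_{n+p}-\Lambda_{n+q},\tag{2.3}$$

which is (1.1). Conversely, take a solution with property (a) and integer residues. Then $F_n=x+(\ln Z_n/Z_{n-1})'$ with monic $Z_n$, unique up to a common factor. Integrating (2.3) and comparing leading terms gives (2.2).

### 2.2 Polygons, flips and seeds

A *polygon* is an $N$-periodic sequence of integers $(n_j)$ whose steps $n_j-n_{j-1}$ equal $q$ or $-p$. Put $\sigma_j=1$ in the first case and $\sigma_j=-1$ in the second. A period has $p$ steps $q$ and $q$ steps $-p$, and its vertices are distinct modulo $N$. Write

$$\tau_j=Z_{n_j},\qquad f_j=x+\Big(\ln\frac{\tau_{j-1}}{\tau_{j+1}}\Big)',\qquad \tau_j^*=\frac{f_j\,\tau_{j-1}\tau_{j+1}}{\tau_j}.\tag{2.4}$$

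The vertex $j$ is *straight* if $\sigma_j=\sigma_{j+1}$, and a *corner* otherwise. At a corner there is an $n$ with

$$n_{j-1}=n+p,\qquad n_{j+1}=n+q,\qquad n_j\in\{n,n+N\}.$$

The *flip* exchanges these two values of $n_j$. It interchanges $\sigma_j$ and $\sigma_{j+1}$, and by (2.2) it replaces $\tau_j$ by $\tau_j^*$.

The *standard polygon* $\Pi_n$ has $n_{2i}=n-i$ and $n_{2i+1}=n+q-i$ for $0\le i\le q$. Its vertices are $n-q,\dots,n+q$, and $\sigma_j=(-1)^{j-1}$ for $1\le j\le N$. Flipping its lowest vertex gives $\Pi_{n+1}$, up to cyclic relabelling.

The highest vertex of any polygon is a corner, and flipping it repeatedly leads to a polygon with $N$ consecutive vertices. Hence any two polygons are related by flips and a relabelling. Since $f_j\sim x$ never vanishes identically, arbitrary monic $\tau_1,\dots,\tau_N$ on a polygon extend uniquely to a tau sequence.

A *seed* is a tau sequence with $\tau_1=\dots=\tau_N=1$ on some polygon.

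### 2.3 Reproductions

Let $(h,\bar h)$ be $(q,p)$ or $(p,q)$, with $\bar h\ge2$. Put $g_n=Z_{n-h}Z_{n+h}/Z_n^2$.

**Lemma 1.** *The residues of $g_n$ depend only on $n$ modulo $\bar h$. Suppose they vanish on a class $R$ modulo $\bar h$. Then there are rational $y_n$ with $y_n'=g_n$, $n\in R$, such that for all $(c_0,c_1)\ne(0,0)$ the substitution*

$$Z_n\to(c_0+c_1y_n)Z_n\qquad(n\in R)$$

*preserves (2.1).*

*Proof.* Let $\varepsilon=\bar h-h=\pm1$ and $G_n=\varepsilon Z_{n+h}Z_{n+\bar h-h}/(Z_nZ_{n+\bar h})$. By (2.2),

$$\varepsilon\Phi_{n-h}G_n=g_n,\qquad \varepsilon\Phi_nG_n=g_{n+\bar h},\qquad G_n'/G_n=\varepsilon(\Phi_{n-h}-\Phi_n).$$

Hence $G_n'=g_n-g_{n+\bar h}$. This proves the first claim and lets us choose the $y_n$ with $y_n-y_{n+\bar h}=G_n$.

The indices in (2.1) form two pairs, $\{n,n+\bar h\}$ and $\{n+h,n+N\}$, lying in different classes. So multiplying $Z_n$ by $u_n$ for $n\in R$ preserves (2.1) exactly when

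$$u_{n+\bar h}'=\varepsilon\Phi_n(u_n-u_{n+\bar h}),\qquad u_n'=\varepsilon\Phi_{n-h}(u_n-u_{n+\bar h})\qquad(n\in R).$$

This linear system is solved by $u_n=1$ and by $u_n=y_n$. ∎

We call the substitution an *$h$-reproduction*. The new $Z_n$ is any nonzero member of the *pencil* spanned by $Z_n$ and $y_nZ_n$, whose Wronskian is $Z_{n-h}Z_{n+h}$.

Write $d_n=\deg Z_n$ and, at a given point $x_0$, $m_n=\operatorname{ord}_{x_0}Z_n$. A two-dimensional space of rational functions contains exactly two degrees and exactly two orders. The Wronskian shows that for the pencil these are

$$\{d_n,\ d_{n-h}+d_{n+h}+1-d_n\},\qquad\{m_n,\ m_{n-h}+m_{n+h}+1-m_n\}.\tag{2.5}$$

Let $j$ be a straight vertex of a polygon, with neighbours $n_j\pm h$. No other vertex is congruent to $n_j$ modulo $\bar h$. Indeed, steps of length $\bar h$ keep the class, and the $\bar h$ steps of length $h$ run once through all classes. So on the polygon an $h$-reproduction in the class of $n_j$ changes $\tau_j$ only.

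### 2.4 Two conservation laws

On a polygon put $L_j=\Lambda_{n_j}$, $w_j=\sigma_j(L_j-L_{j-1})$ and $\gamma_j=(\sigma_j+\sigma_{j+1})/2$. With sums taken over a period, define

$$\mathcal Q=\tfrac12\sum\sigma_jw_j^2+\sum\gamma_jL_j',\qquad \mathcal J=\tfrac13\sum\sigma_jw_j^3-\sum L_{j-1}L_j'.$$

**Lemma 2.** *The function $\mathcal Q$ and the residues of $\mathcal J$ do not depend on the polygon and are unchanged by reproductions.*

*Proof.* Write $\equiv$ for equality up to the derivative of a rational function. If $L_j$ alone changes by $\delta$, then $-\sum L_{i-1}L_i'$ changes by

$$-L_{j-1}\delta'-\delta L_{j+1}'\equiv\delta\,(L_{j-1}-L_{j+1})'.\tag{2.6}$$

Consider the flip from $n_j=n$ to $n_j=n+N$, and put $\Phi=\Phi_n=L_{j-1}-L_{j+1}$. The signs $(\sigma_j,\sigma_{j+1})$ pass from $(-,+)$ to $(+,-)$. The pair $(w_j,w_{j+1})$ passes from $(u+\Phi,u)$ to $(\tilde u,\tilde u+\Phi)$. Here $\tilde u-u=\Phi'/\Phi$ by (2.3), and $\delta=u+\tilde u+\Phi$.

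The quadratic part of $\mathcal Q$ changes by $-\Phi(\tilde u-u)=-\Phi'$. Its linear part changes by $\Phi'$, since $\gamma_{j-1}$ rises by one, $\gamma_{j+1}$ falls by one and $\gamma_j=0$. The cubic part of $\mathcal J$ changes by

$$-\Phi(\tilde u^2-u^2)-\Phi^2(\tilde u-u)=-\delta\Phi',$$

which cancels (2.6).

For a reproduction, choose a polygon with a straight vertex $j$ in the class $R$, and put $\sigma=\sigma_j=\sigma_{j+1}$. Then $\delta=c_1g_{n_j}/(c_0+c_1y_{n_j})$ satisfies

$$\delta'=\sigma\delta(w_{j+1}-w_j)-\delta^2,$$

and $(w_j,w_{j+1})$ changes by $(\sigma\delta,-\sigma\delta)$. The two parts of $\mathcal Q$ therefore change by $-\sigma\delta'$ and $\sigma\delta'$. The cubic part of $\mathcal J$ changes by $-\sigma(w_j+w_{j+1})\delta'=(L_{j-1}-L_{j+1})\delta'$. Added to (2.6), this is a total derivative. ∎

## 3. Connection to the $A^{(1)}_{2k-2}$ symmetric Painlevé equations

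The symmetric Painlevé equations [2, 13, 17] are

$$f_j'=f_j\sum_{i=1}^{N-1}(-1)^{i-1}f_{j+i}+\alpha_j,\qquad\sum f_j=Nx,\qquad\sum\alpha_j=N.\tag{3.1}$$

They are invariant under the involutions $s_j$ of [13], given by

$$f_{j\pm1}\to f_{j\pm1}\pm\alpha_j/f_j,\qquad\alpha_j\to-\alpha_j,\qquad\alpha_{j\pm1}\to\alpha_{j\pm1}+\alpha_j .$$

For the functions (2.4), put $v_j=x/2+(\ln\tau_{j-1}/\tau_j)'$. Then $f_j=v_j+v_{j+1}$, and the alternating sum in (3.1) is $v_{j+1}-v_j$. So the $j$-th equation takes either of the forms

$$v_j'+v_{j+1}'=v_{j+1}^2-v_j^2+\alpha_j,\qquad \tau_j(\tau_j^*)'-\tau_j'\tau_j^*=\alpha_j\tau_{j-1}\tau_{j+1}.\tag{3.2}$$

By the second form, replacing $\tau_j$ by $\tau_j^*$ is the transformation $s_j$. Thus if (3.1) holds on one polygon for some constants $\alpha_j$, it holds on all of them. We then call the solution a *Painlevé solution*. Seeds are Painlevé solutions, with $f_j=x$ and $\alpha_j=1$.

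On $\Pi_n$ we have

$$(f_1,\dots,f_{N-1})=(F_n,\,F_{n+q},\,F_{n-1},\,F_{n+q-1},\,\dots,\,F_{n-q+1},\,F_{n+1}).$$

The step $n\to n+1$ is $s_{N-1}$ followed by a rotation of the indices by two. So a Painlevé solution is an orbit of this fractional translation.

At a corner, (3.2) is the string equation

$$F_n\Big(\sum_{i=-q}^qF_{n+i}-Nx\Big)=K_n,\qquad K_n\ \text{constant}.\tag{3.3}$$

A standard polygon has $N-1$ corners, and the sum of the $N$ equations (3.1) is an identity. Hence a tau sequence is a Painlevé solution if and only if (3.3) holds for all $n$. This equivalence and the fractional translation are due to Svinin [15].

**Lemma 3.** *Every tau sequence that is a Painlevé solution is confined. In particular, every seed is confined.*

*Proof.* We first bound the residues, as in [16]. Let $r_j\in\mathbb Z$ be the residue of $v_j$ at $x_0$. The double pole in (3.2) gives $r_{j+1}=-r_j$ or $r_{j+1}=r_j-1$.

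Suppose that no $r_j$ vanishes. Steps of the first kind change the sign and keep $|r_j|$. Steps of the second kind keep the sign and change $|r_j|$ by one. Each kind therefore occurs an even number of times in a period, although $N$ is odd. So some $r_j$ vanishes, and $|r_j|\le q$ for all $j$.

Every pair $n+p,\,n$ is an edge of a polygon, so $m_{n+p}-m_n$ is bounded. By (2.2), this difference drops by one under $n\to n+q$ whenever $\Phi_n$ has a pole at $x_0$. Hence (b) holds. ∎

## 4. Structure of a confined pole

Fix a confined solution and a point $x_0$, and put $t=x-x_0$. Let $\rho_n$ be the residue of $F_n$ at $x_0$, and define

$$a_n=\rho_{n+1}+\dots+\rho_{n+q},\qquad b_n=a_n+\rho_{n+p}.$$

Taking residues in (1.1) gives

$$a_{n+p}-a_n=b_{n+q}-b_n=\operatorname{ord}_{x_0}\Phi_n .\tag{4.1}$$

This integer is $-1$ if $a_n\ne b_n$, and is nonnegative if $a_n=b_n$. Thus $b_{n+jq}+j$ has nonnegative integer increments in $j$. Condition (b) says precisely that it tends to $+\infty$ for every $n$.

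### 4.1 Labels

The *labels* of $n$ are the numbers

$$e_j=a_{n+jq}+j,\qquad j\ge0 .$$

By (4.1), $e_{j+p}-e_j$ is a positive integer. So each $s\in\mathbb C$ occurs among the labels with a finite multiplicity $\chi_n(s)$.

**Lemma 4.** *We have*

$$\chi_n(s)=\chi_{n+q}(s-1)+\delta_{s,a_n}=\chi_{n+p}(s-1)+\delta_{s,b_n}.\tag{4.2}$$

*All $\rho_n$ are integers, and $\chi_n(s)=1$ for all large integers $s$.*

*Proof.* The first equality follows from the definition. In both cases of (4.1) we have $\{a_n,\,b_{n+q}+1\}=\{b_n,\,a_{n+p}+1\}$ as multisets. Applying this at $n,n+q,\dots,n+(T-1)q$ gives

$$\{a_{n+jq}+j\}_{j<T}\cup\{b_{n+Tq}+T\}=\{b_n\}\cup\{a_{n+p+jq}+j+1\}_{j<T}.$$

Letting $T\to\infty$ and using (b) proves the second equality.

Iterate the first equality $p$ times and the second $q$ times. This compares $\chi_n(s)$ and $\chi_n(s-1)$ with the same number $\chi_{n+pq}(s-p)$. It shows that $\chi_n(s)-\chi_n(s-1)$ has finite support and total sum $p-q=1$.

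A coset of $\mathbb Z$ that contains a label contains infinitely many, and none far to the left. On such a coset $\chi_n$ is therefore eventually a positive constant, and these constants add up to $1$. So all labels lie in one coset, where $\chi_n$ is eventually $1$.

By (4.2) this coset contains both $a_n$ and $b_n$. Hence $\rho_{n+p}=b_n-a_n\in\mathbb Z$ for all $n$, and the coset is $\mathbb Z$. ∎

A confined solution therefore has a tau sequence, and $a_n=m_{n+q}-m_n$, $b_n=m_{n+p}-m_n$.

### 4.2 Absence of logarithms

**Lemma 5.** *The labels of $n$ are distinct, and $Z_{n-q}Z_{n+q}/Z_n^2$ has no residue at $x_0$.*

*Proof.* On $\mathbb C((t))[\log t]$ consider the operators

$$\mathsf A_n=\partial-(\Lambda_{n+q}-\Lambda_n),\qquad\mathsf B_n=\partial-(\Lambda_{n+p}-\Lambda_n).$$

Each is conjugate to $\partial$ by a Laurent series, so it is onto and has a one-dimensional kernel. By (2.2) and (2.3),

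$$\mathsf A_n-\mathsf B_n=\Phi_n,\qquad\mathsf A_{n+p}\mathsf B_n=\mathsf B_{n+q}\mathsf A_n .$$

Put

$$\mathsf A_n^{[T]}=\mathsf A_{n+(T-1)q}\cdots\mathsf A_n,\qquad\mathsf B_n^{[T]}=\mathsf B_{n+(T-1)p}\cdots\mathsf B_n,\qquad\mathcal V_n=\bigcup_T\ker\mathsf A_n^{[T]}.$$

*Step 1: the action on $\mathcal V_n$.* Surjectivity gives $\mathsf A_n\mathcal V_n=\mathcal V_{n+q}$. The operator $\mathsf B_n$ maps $\ker\mathsf A_n^{[T]}$ into $\ker\mathsf A_{n+p}^{[T]}$, and both spaces have dimension $T$.

If $\phi\ne0$ and $\mathsf B_n\phi=0$, then $\mathsf A_n\phi=\Phi_n\phi$ is a nonzero element of $\ker\mathsf B_{n+q}$. By induction $\phi\notin\mathcal V_n$. Hence $\mathsf B_n:\mathcal V_n\to\mathcal V_{n+p}$ is bijective.

*Step 2: leading terms.* Suppose $\phi\in\ker\mathsf A_n^{[T]}$ has order $s$, with leading term $t^sP(\log t)$. Then

$$\prod_{j<T}\Big(s-e_j+\frac{d}{d\log t}\Big)P=0 .$$

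So $s$ is one of $e_0,\dots,e_{T-1}$, and $\deg P<\chi_n(s)$. The elements of $\mathcal V_n$ of order at least $s$ therefore form a subspace of finite codimension. By Lemma 4, $P$ is constant when $s$ is large.

*Step 3: elements without logarithms.* Let $s^*=\max_{j<p}e_j$. By the Frobenius method, $\ker\mathsf A_n^{[p]}$ contains a Laurent series $\phi_0$ of order $s^*$. For $s>s^*$, the operator $\mathsf A_n^{[p]}$ maps $t^s\mathbb C[[t]]$ bijectively onto $t^{s-p}\mathbb C[[t]]$ and lowers orders by exactly $p$. Since $p=q+1$, we can define $\phi_{l+1}\in t^{s^*+l+1}\mathbb C[[t]]$ by

$$\mathsf A_n^{[p]}\phi_{l+1}=\mathsf B_n^{[q]}\phi_l .$$

By Step 1, every $\phi_l$ is a nonzero element of $\mathcal V_n$. For large $l$, the operator $\mathsf B_n^{[q]}$ lowers the order of $\phi_l$ by exactly $q$, so $\operatorname{ord}\phi_{l+1}=\operatorname{ord}\phi_l+1$. Thus every large integer is the order of some $\phi_l$.

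*Step 4: conclusion.* The operator $\mathcal N=\partial/\partial\log t$ commutes with all $\mathsf A_n$ and $\mathsf B_n$. Let $\phi\in\mathcal V_n$ have large order. By Steps 2 and 3, subtracting multiples of the $\phi_l$ raises its order arbitrarily and does not change $\mathcal N\phi$. So $\mathcal N\phi=0$.

It follows that $\mathcal I_n=\mathcal N\mathcal V_n$ is a finite-dimensional subspace of $\mathcal V_n$. For large $T$, Step 1 gives

$$\mathsf B_n^{[qT]}\mathcal I_n=\mathcal I_{n+pqT}=\mathsf A_n^{[pT]}\mathcal I_n=0 .$$

By injectivity $\mathcal I_n=0$, that is, $\mathcal V_n\subset\mathbb C((t))$.

Consequently $\ker\mathsf A_n^{[T]}$ contains $T$ distinct orders, all among $e_0,\dots,e_{T-1}$. So the labels are distinct. Finally, $\ker\mathsf A_{n-q}^{[2]}$ contains $(\Omega_n/\Omega_{n-q})\int Z_{n-q}Z_{n+q}Z_n^{-2}dx$, so this integral has no logarithm. ∎

### 4.3 Removal of a pole by reproductions

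**Lemma 6.** *There is an integer $\beta$ with $m_n\ge\beta$ for all $n$. The smallest label of $n$ is zero if $m_n=\beta$, and negative otherwise.*

*Proof.* Order the labels of $n$ as $\xi_0<\xi_1<\cdots$. Then $\xi_i=i+c$ for large $i$, and $\xi_i\le i+c$ for all $i$. Put $E_n=\sum_i(i+c-\xi_i)\ge0$.

By (4.2), the labels of $n+q$ are obtained by deleting $a_n$ and subtracting $1$. The labels of $n+p$ are obtained in the same way with $b_n$. So $c$ does not depend on $n$, and

$$E_{n+q}-E_n=a_n-c,\qquad E_{n+p}-E_n=b_n-c .$$

Thus $m_n-E_n$ increases by $c$ under both shifts. Passing from $n$ to $n+pq$ in two ways gives $c=0$, so $\beta=m_n-E_n$ is constant. Finally $\xi_0\le0$, with equality exactly when $E_n=0$. ∎

By Lemma 5, applied at every point, all $q$-reproductions exist. By (2.5), a $q$-reproduction keeps or interchanges the two numbers $a_{n-q}$ and $a_n+1$, for each $n\in R$. So it preserves the set of labels of every $n\notin R$. It also keeps $b_n$ for $n\notin R$. Since $b_{n+jq}+j$ is monotone in $j$, the new solution is again confined, and it has the same $\beta$.

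A $p$-reproduction, when it exists, keeps or interchanges $b_{n-p}$ and $b_n+1$ for each $n\in R$, and fixes the other $b$'s. So it also preserves confinement.

The next lemma lowers orders by generic reproductions, a device also used in [8].

**Lemma 7.** *There is an integer $n^*$ with the following property. For every finite set $I$ of integers exceeding $n^*$, finitely many $q$-reproductions lead to a solution with $m_n=\beta$ on $I$.*

*Proof.* Choose $(c_0:c_1)$ outside a countable set, so that every modified $Z_n$ takes the smaller of the two orders in (2.5). Such reproductions never increase any $m_n$.

Fix $n$. Since $e_{j+p}>e_j$, the smallest label is some $e_j$ with $j<p$. Reproduce successively in the classes of $n+jq,\dots,n+q$, none of which contains $n$. This moves the smallest label to the first place, so that it equals $a_n$. By Lemma 6 we then have $m_{n+q}\le\max(m_n-1,\beta)$.

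Repeat this at $n+q,n+2q,\dots$, starting from each of $n=1,\dots,q$. We obtain $m_{n+jq}=\beta$ for any finite range of $j\ge E_n$, where $E_n$ refers to the original solution. ∎

**Proposition.** *A confined solution has a unique tau sequence for which $\mathcal Q$ is a polynomial. This sequence, called normalized, consists of polynomials, and its $\mathcal J$ has no residue at any finite point. All its reproductions exist and are again confined and normalized.*

*Proof.* Apply Lemma 7 to the vertices of a polygon. Afterwards every $L_j-\beta/t$, and hence every $w_j$, is regular at $x_0$. Since $\sum\gamma_j=1$, Lemma 2 shows that $\mathcal Q+\beta/t^2$ is regular at $x_0$ for the original sequence. In particular $\beta=0$ at all but finitely many points.

Multiplying all $Z_n$ by $P$ adds $(\ln P)''$ to $\mathcal Q$. So there is a unique normalization with $\mathcal Q$ polynomial, namely the one with $\beta=0$ everywhere. By Lemma 6 the $Z_n$ are then polynomials. The same argument with $\beta=0$ shows that $\mathcal J$ has no residue at $x_0$.

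Now let $q\ge2$. By Lemma 1, the residue of $Z_{n-p}Z_{n+p}/Z_n^2$ depends only on $n$ modulo $q$. A $q$-reproduction does not change it, because we may choose $n$ outside the modified class modulo $p$. By Lemma 7 we can reach $m_{n-p}=m_n=m_{n+p}$ for some $n$ in any given class modulo $q$. So the residue vanishes, and all $p$-reproductions exist.

Reproductions preserve confinement, as shown above, and they preserve normalization by Lemma 2. ∎

## 5. Classification of the confined solutions

From now on, confined solutions are represented by their normalized tau sequences.

### 5.1 A quadratic identity for the degrees

On a polygon put $D_j=\deg\tau_j\ge0$. At infinity $L_j=n_jx+D_jx^{-1}+O(x^{-2})$, and

$$w_j=\tfrac12(N-\sigma_j)x+\epsilon_jx^{-1}+\zeta_jx^{-2}+\theta_jx^{-3}+\cdots,\qquad\epsilon_j=\sigma_j(D_j-D_{j-1}).$$

We have $\sum\sigma_j\theta_j=0$, because $\sum\sigma_jw_j=0$. Also $n_{j+1}-n_{j-1}=N\gamma_j-1$. Using these two facts, we find

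$$[x^{-2}]\,\mathcal Q=-\tfrac12\sum\theta_j+\tfrac12\sum\sigma_j\epsilon_j^2-\sum\gamma_jD_j,$$

$$[x^{-1}]\,\mathcal J=-\tfrac N2\sum\theta_j+\tfrac12\sum(N\sigma_j-1)\epsilon_j^2-\sum(N\gamma_j-1)D_j .$$

Both coefficients vanish by the Proposition. Subtracting $N$ times the first from the second gives

$$\sum_jD_j=\frac12\sum_j(D_j-D_{j-1})^2 .\tag{5.1}$$

### 5.2 Types and moves

The *type* of a solution on a polygon is the map

$$\lambda(j)=j+D_j-D_{j-1},\qquad j\in\mathbb Z .$$

It can be read off from the $1/x$ terms of the $F_n$.

Let $W$ be the group of bijections of $\mathbb Z$ with $\lambda(j+N)=\lambda(j)+N$ and $\sum_{j=1}^N(\lambda(j)-j)=0$. This is the affine Weyl group of type $A^{(1)}_{N-1}$, generated by the periodic transpositions $s_j=(j,\,j+1)$. Define

$$\ell(\lambda)=\sum_{\substack{1\le i<j\le N\\ i\equiv j\ (\mathrm{mod}\ 2)}}\left|\Big\lfloor\frac{\lambda(j)-\lambda(i)}N\Big\rfloor\right| .\tag{5.2}$$

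A *move* at a corner $j$ is the flip. A move at a straight vertex $j$ is a reproduction that replaces $\tau_j$ by a member of its pencil of the other degree. By (2.4) and (2.5), every move replaces $D_j$ by

$$D_{j-1}+D_{j+1}+1-D_j=D_j+\lambda(j+1)-\lambda(j).$$

It therefore replaces $\lambda$ by $\lambda s_j$. It also interchanges $\sigma_j$ and $\sigma_{j+1}$.

We need one more piece of notation. Let $M\subset\mathbb Z$ contain all sufficiently negative integers and no large ones. Shift $M$ so that it contains all negative integers. Let $H(M)$ be the monic multiple of the Wronskian of the Hermite polynomials $He_m$ with $m\in M$, $m\ge0$. It does not depend on the shift, because $He_0=1$ and $He_m'=m\,He_{m-1}$.

**Theorem 1.** *Let $k\ge2$, and take types on the polygon $\Pi_0$.*

1. *Every confined solution of (1.1) has the form $F_n=x+(\ln Z_n/Z_{n-1})'$, with monic polynomials $Z_n$ satisfying (2.1). Its type belongs to $W$.*
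2. *For each $\lambda\in W$, the confined solutions of type $\lambda$ are in bijection with $\mathbb C^{\ell(\lambda)}$. They arise from one seed by $\ell(\lambda)$ reproductions, whose integration constants are the coordinates.*
3. *Exactly one solution of type $\lambda$ is a Painlevé solution. For it,*
$$\alpha_j=\lambda(j+1)-\lambda(j),\qquad\tau_j=H\big(\{\lambda(i):i\le j\}\big).$$
*The same formulas hold on every polygon, with the type taken on that polygon, and so give all the $Z_n$.*
4. *The solutions with $\ell(\lambda)=0$ are the seeds. Up to shifts of $n$ there are $\frac1k\binom{2k-2}{k-1}$ of them.*

*Proof.* **(1)** Polynomiality is part of the Proposition. Suppose some $D_j$ is positive. By (5.1),

$$\sum_jD_j(2D_j-D_{j-1}-D_{j+1})=2\sum_jD_j .$$

So $2D_j-D_{j-1}-D_{j+1}\ge2$ for some $j$, and a move at this $j$ lowers $D_j$. After finitely many moves all $D_j$ vanish, and the type is the identity. Hence $\lambda\in W$.

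**(2)** For any polygon $\Pi$, let $X(\Pi,\lambda)$ be the set of confined solutions of type $\lambda$ on $\Pi$. Let $\ell(\Pi,\lambda)$ be the number of pairs $(i,j)$ with

$$1\le i\le N,\qquad i<j,\qquad\lambda(i)>\lambda(j),\qquad\sigma_i=\sigma_j .$$

For $\Pi=\Pi_0$ this count equals (5.2). We prove $X(\Pi,\lambda)\cong\mathbb C^{\ell(\Pi,\lambda)}$ for all $\Pi$ at once, by induction on the length of $\lambda$.

If $\lambda$ is the identity, the $D_j$ are equal, and by (5.1) they vanish. The only candidate is the seed on $\Pi$. It is confined by Lemma 3, and its $\mathcal Q$ is clearly a polynomial.

Otherwise choose $j$ with $\lambda(j)>\lambda(j+1)$. Passing to $\lambda s_j$ removes exactly one inversion.

If $j$ is a corner, let $\Pi'$ be the flipped polygon. Then $X(\Pi,\lambda)=X(\Pi',\lambda s_j)$. The removed inversion has unequal signs, so $\ell(\Pi,\lambda)=\ell(\Pi',\lambda s_j)$.

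If $j$ is straight, then $\ell(\Pi,\lambda)=\ell(\Pi,\lambda s_j)+1$. The pencil has a unique monic member of the lower degree. So the move at $j$ defines a map

$$X(\Pi,\lambda)\to X(\Pi,\lambda s_j).$$

By the Proposition, the fibre over a solution with polynomial $\tau_j$ consists of all monic members of its pencil of the higher degree. These are $\hat\tau_j+c\,\tau_j$ with $c\in\mathbb C$, where $\hat\tau_j$ is the member without the power $x^{\deg\tau_j}$. Thus $X(\Pi,\lambda)\cong X(\Pi,\lambda s_j)\times\mathbb C$.

**(3)** For a Painlevé solution, (3.2) shows that at a straight vertex $\tau_j^*$ lies in the pencil of $\tau_j$. It has the other degree. So the involution $s_j$ is a move at every vertex.

In the induction above, the lowering move therefore sends Painlevé solutions to Painlevé solutions. The fibre over a Painlevé solution contains exactly one, namely its image under $s_j$. This proves existence and uniqueness. Comparing leading terms in (3.2) gives $\alpha_j$.

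The Wronskian form of these solutions is known [7, 14]; we recall the argument. Let $a,b\notin M$ be distinct, and write $H_a=H(M\cup\{a\})$, $H_{ab}=H(M\cup\{a,b\})$ and $H=H(M)$. By Crum's theorem [6], $\psi_a=e^{-x^2/4}H_a/H$ and $\psi_b$ are eigenfunctions of one Schrödinger operator, with different eigenvalues. Their Wronskian is proportional to $e^{-x^2/2}H_{ab}/H$, and its derivative is proportional to $\psi_a\psi_b$. Comparing leading coefficients gives

$$H_aH_b=xHH_{ab}+H'H_{ab}-HH_{ab}' .$$

Take $M=\{\lambda(i):i<j\}$, $a=\lambda(j)$ and $b=\lambda(j+1)$. The identity then says that $\tau_j\to\tau_j^*$ carries the stated formula for $\lambda$ into that for $\lambda s_j$. The formula holds for the identity, so it holds for all $\lambda$.

**(4)** The number $\ell(\Pi,\lambda)$ is unchanged by flips and relabelling, and it vanishes for a seed on its own polygon. Conversely, if it vanishes, the descent in (2) uses only flips, so the solution is a seed.

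The periodic word $j\mapsto\sigma_{\lambda^{-1}(j)}$ is unchanged by moves and is rotated by relabelling. As a cyclic word it is thus an invariant of the solution. For a seed it is the sign word of its polygon, which determines that polygon up to a shift. Since $p$ and $q$ are coprime, the number of cyclic words is $\frac1N\binom Np=\frac1k\binom{2k-2}{k-1}$. ∎

## 6. Polynomial solutions of the recurrence relations for $k=2$ and $k=3$

For the two lattices studied in [1], confinement follows from polynomiality.

**Theorem 2.** *Let $k=2$ or $k=3$. Every solution of (2.1) in nonzero polynomials is confined. Up to leading coefficients and a common factor, it is therefore one of the sequences in Theorem 1.*

*Proof.* Fix $x_0$, so that $m_n\ge0$ and $\rho_n=m_n-m_{n-1}$. Suppose $\rho_n\ne0$ for all large $n$. Then (2.2) gives $m_{n+N}-m_{n+p}-m_{n+q}+m_n=-1$ for large $n$. Hence $m_n=-n^2/(2pq)+O(n)$, which is impossible. This settles $k=2$.

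For $k=3$ one case remains: $\rho_n\ne0$ for all large $n$ of one parity, while $\rho_n=0$ for infinitely many positive $n$ of the other. If $n+3$ is large and of the first parity, (4.1) gives $b_{n+6}=b_n-3$ and $a_{n+6}\ge a_n-2$. So $\rho_{n+9}\le\rho_{n+3}-1$, and $\rho_n\to-\infty$ along the first parity.

The lattice equation can be written as $F_n'=U_n-U_{n-1}$, with

$$U_n=F_{n-1}F_{n+1}+F_nF_{n+1}+F_nF_{n+2}.$$

Its double pole shows that $m_n+\rho_{n-1}\rho_{n+1}+\rho_n\rho_{n+1}+\rho_n\rho_{n+2}$ is independent of $n$. Along the indices with $\rho_n=0$ we get $m_n=\text{const}-\rho_{n-1}\rho_{n+1}\to-\infty$, a contradiction. ∎

### 6.1 Deformations of the generalized Okamoto polynomials

For $k=2$, a type is determined by $\lambda(1)$ and by

$$\eta=\lambda(3)-\lambda(1)=2+2d_0-d_{-1}-d_1 .$$

Here $\lambda(1)$ is arbitrary, $\eta$ is any integer not divisible by $3$, and $\ell=|\lfloor\eta/3\rfloor|$. Shifting $n$ by one replaces $\eta$ by $3-\eta$. Shifting by two raises $\lambda(1)$ by one. So up to shifts the families correspond to $\eta=1,-1,-2,-4,-5,\dots$, which we number by $r=0,1,2,\dots$.

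The double Volterra lattices of [1] are the Painlevé solutions

$$Z_{2n}=V_n^{(r-2)},\qquad Z_{2n-1}=V_n^{(r)},$$

where $V_n^{(r)}$ are the generalized Okamoto polynomials. The degree formulas in [1] give $\eta=1-3l$ for $r=2l$, and $\eta=2-3l$ for $r=2l-1$. We obtain the following.

**Corollary.** *Up to shifts, leading coefficients and a common factor, the polynomial solutions of the Volterra recurrence form families $r=0,1,2,\dots$. The $r$-th family has $\lceil r/2\rceil$ free parameters. Its only Painlevé member is the $r$-th double Volterra lattice.*

### 6.2 The two seeds for $k=3$

The cyclic words are $+-+-+$ and $+++--$. The first gives the seed $Z_{-3}=\dots=Z_1=1$, which is the solution computed in [1]. The string equation observed there thus holds for all $n$, with $K_n=d_{n+2}-d_{n-3}$. The second word gives the seed $Z_0=Z_2=Z_4=Z_6=Z_3=1$.

## 7. Discussion and summary of the results

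The correspondence of [1] between the Volterra lattice and Painlevé orbits is part of a complete description, valid for every $k$. Confinement of the poles in one lattice direction forces polynomial tau functions, the identity (5.1) and an affine Weyl group pattern for the degrees. The Painlevé orbits realize each degree pattern exactly once. All other confined solutions are deformations of them that violate (3.3). The degrees also determine, through the cyclic word, the polygon on whose seed a solution is built.

The free constants enter as they do for the Adler–Moser polynomials [3]. Comparable classifications for Schrödinger operators [4, 8, 10] take trivial monodromy as a hypothesis. Here Lemma 5 derives the absence of logarithms from confinement.

The scaling $F_n(x)\to cF_n(cx)$ transfers the results to any nonzero slope at infinity. The choice $c=i$ covers the negative lattice of [1].

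Two questions remain open. For $k\ge4$ we have not proved that every polynomial solution of (2.1) is confined, so Theorem 2 is restricted to $k=2,3$. We have also not treated backgrounds whose leading or constant terms vary periodically with $n$.

## Appendix. Some concrete polynomial solutions

For $k=2$, the family $r=1$ has one parameter $a$:

$$(Z_{-2},\dots,Z_4)=(x^2-1,\ \ x^2-ax+1,\ \ 1,\ \ x-a,\ \ 1,\ \ x^2-ax-1,\ \ x^2+1).$$

At $n=1$ the left side of (3.3) is $-(2x-a)/(x-a)$, which is constant only for $a=0$.

A reproduction in the even class keeps the odd polynomials and gives the family $r=3$, with

$$Z_0=x^4-\tfrac83ax^3+2(a^2+1)x^2-4ax+b,$$

$$Z_2=x^4-\tfrac83ax^3+2(a^2-1)x^2+4ax+b-4a^2 .$$

Its Painlevé point is $(a,b)=(0,-1)$, where these become the Okamoto polynomials $x^4\pm2x^2-1$.

For $k=3$, the second seed is

$$(Z_0,\dots,Z_8)=(1,\ x,\ 1,\ 1,\ 1,\ x,\ 1,\ x^2+1,\ x^2-1).$$

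One reproduction of the first seed gives

$$(Z_{-3},\dots,Z_5)=(1,\ 1,\ x-a,\ 1,\ 1,\ x^2-ax-1,\ x,\ x^2+1,\ x^4-ax^3-2x^2-1).$$

## References

1. Y. F. Adans, H. Aratyn, J. F. Gomes and G. V. Lobo, *Volterra-Bogoyavlensky lattices and solutions of $A_{2n}^{(1)}$ invariant Painlevé equations*, Open Commun. Nonlinear Math. Phys., ocnmp:18549, 2026; arXiv:2606.13413.
2. V. E. Adler, *Physica D* **73**, 335–351, 1994.
3. M. Adler and J. Moser, *Commun. Math. Phys.* **61**, 1–30, 1978.
4. J. J. Duistermaat and F. A. Grünbaum, *Commun. Math. Phys.* **103**, 177–240, 1986.
5. O. I. Bogoyavlensky, *Russ. Math. Surveys* **46**:3, 1–64, 1991.
6. M. M. Crum, *Quart. J. Math.* **6**, 121–127, 1955.
7. D. Gómez-Ullate, Y. Grandati and R. Milson, *Complete classification of rational solutions of $A_{2n}$-Painlevé systems*, arXiv:2010.00076.
8. A. Grigorev and E. Mukhin, *Monodromy free Schrödinger operators and affine $\mathfrak{sl}_2$ master functions*, arXiv:2605.30164.
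9. C. Huang, E. Mukhin, B. Vicedo and C. Young, *The solutions of $\mathfrak{gl}_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators*, arXiv:1809.01279.
10. A. A. Oblomkov, *Theor. Math. Phys.* **121**, 1574–1584, 1999.
11. E. Mukhin and A. Varchenko, *Critical points of master functions and flag varieties*, arXiv:math/0209017.
12. E. Mukhin and A. Varchenko, *On the number of populations of critical points of master functions*, arXiv:1306.4429.
13. M. Noumi and Y. Yamada, *Funkcial. Ekvac.* **41**, 483–503, 1998.
14. M. Noumi and Y. Yamada, *Nagoya Math. J.* **153**, 53–86, 1999.
15. A. K. Svinin, *Integrable discrete equations derived by similarity reduction of the extended discrete KP hierarchy*, SIGMA **2**, 005, 2006; arXiv:nlin/0507004.
16. A. P. Veselov, *J. Phys. A* **34**, 3511–3519, 2001.
17. A. P. Veselov and A. B. Shabat, *Funct. Anal. Appl.* **27**, 81–96, 1993.
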